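\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\swapnumbers
\newtheorem{la}{Lemma}[section]
\newtheorem{prop}[la]{Proposition}
\newtheorem{cor}[la]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[la]{Definition}
\newtheorem{numba}[la]{\!\!}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\wt}{\widetilde}
\newcommand{\toto}{\rightrightarrows}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\unsub}[1]{\subsection*{#1}\addcontentsline{toc}{subsection}{#1}}

\title{Lie groupoids of mappings without inverse function theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

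\begin{document}
\maketitle

\begin{abstract}
By a theorem of Amiri, Gl\"ockner and Schmeding, the $C^\ell$-maps from a compact manifold to a Lie groupoid form a Lie groupoid, provided that local additions exist and the base is a Banach manifold (with finite-dimensionality conditions if $\ell=0$ or $\ell=\infty$). We give a short proof which treats all $\ell$ at once and needs none of these provisos.

The proof rests on one lemma, which glues finitely many charts of the target by means of difference quotients. It produces explicit charts of the manifolds of mappings in which the pushforward of a given submersion is linear. No inverse function theorem, connection or differential equation is used.
\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}
\addcontentsline{toc}{section}{Introduction and statement of results}

Let $K$ be a compact manifold and $\ell\in\N_0\cup\{\infty\}$. Under pointwise multiplication, the $C^\ell$-maps from $K$ to a Lie group form a Lie group, called a current group. Amiri, Gl\"ockner and Schmeding extended this construction to Lie groupoids $\cG=(G\toto M)$ modelled on locally convex spaces. Their main result \cite[Theorem~A]{AGS} says that the \emph{current groupoid}
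\[
C^\ell(K,\cG):=\big(C^\ell(K,G)\toto C^\ell(K,M)\big)
\]
is a Lie groupoid if $G$ and $M$ admit local additions and one of the following holds:
\begin{itemize}
\item $1\le\ell<\infty$ and $M$ is a Banach manifold;
\item $\ell=0$ and $M$ is finite-dimensional;
\item $\ell=\infty$ and both $G$ and $M$ are finite-dimensional.
\end{itemize}
The purpose of this article is to give a simpler proof. It turns out that the hypotheses can all be dropped.

\medskip\noindent
\textbf{Theorem A.} \emph{Let $\cG$ be a Lie groupoid modelled on locally convex spaces, $K$ a compact smooth manifold (possibly with rough boundary) and $\ell\in\N_0\cup\{\infty\}$. With the pointwise operations, $C^\ell(K,\cG)$ is a Lie groupoid.}

\medskip\noindent
The difficulty is to show that the source and target maps are submersions. For $K$ and $\ell$ as above, this is covered by the next result.

\medskip\noindent
\textbf{Theorem B.} \emph{Let $f\colon M\to N$ be a smooth map between manifolds modelled on locally convex spaces. If $f$ is a submersion, an immersion or a local diffeomorphism, then so is}
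\[
f_*\colon C^\ell(K,M)\to C^\ell(K,N),\qquad \gamma\mapsto f\circ\gamma .
\]

\noindent
Both statements refer to the following manifold structure, which the proof supplies along the way.

\medskip\noindent
\textbf{Theorem C.} \emph{For every smooth manifold $M$ modelled on locally convex spaces, $C^\ell(K,M)$ has a canonical smooth manifold structure. If $M$ admits a local addition, it is the usual one.}

\medskip
In \cite{AGS}, the submersion property has two separate proofs. For $\ell<\infty$, the authors identify the tangent bundle of $C^\ell(K,M)$ and split the tangent maps of $f_*$ by inverting operators between Banach spaces. They then apply \cite[Theorem~A]{Glo}, which depends on an inverse function theorem with parameters. For $\ell=\infty$, they quote the Stacey--Roberts Lemma (\cite[Corollary~5.2]{Sta}, \cite[Lemma~2.4]{AS}). A gap in the proof in \cite{AS} was repaired by Steffens \cite[Section~3.2]{Ste} and by Kristel and Schmeding \cite{KS}; the latter also treat smoothly paracompact Banach manifolds. These proofs obtain local additions compatible with $f$ from connections or sprays, using their exponential maps and the inverse function theorem.

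We also use compatible local additions, an approach going back to Stacey \cite{Sta}. But we allow them to depend on $x\in K$, and then they can be written down directly. Consider two charts of $M$ with transition map $g$. Adding a tangent vector $b$ to a point $a$ in the first chart, and reading the result in the second, gives $g(a+b)$. Adding in the second chart gives $g(a)+dg(a,b)$. The expression
\[
g(a)+\frac{g(a+tb)-g(a)}{t}
\]
passes smoothly from one to the other as $t$ goes from $1$ to $0$. It can be solved for $b$ using the difference quotient of $g^{-1}$, so no inverse function theorem is needed. Letting $t$ be a cut-off function on $K$ glues the two charts. Lemma~\ref{glue} does this for finitely many charts.

The ingredients of that lemma are known. The bookkeeping is done in Connes' tangent groupoid \cite[II.5]{Con}, using the difference quotient maps of \cite{BGN}. Haj Saeedi Sadegh and Higson \cite{HH}, building on \cite{BLM}, obtain tubular neighbourhoods in finite dimensions by flowing from $t=0$ to $t=1$ in such a deformation space. We replace their flow by finitely many translations weighted by a partition of unity, as in the classical proof of homotopy invariance for bundles \cite[Chapter~3]{Hus}. We have not found this combination in the literature, nor Theorems~A--C in the present generality.

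The proof of Theorem~A occupies Sections~\ref{sec:lin} and~\ref{sec:gpd}. To keep it independent of \cite{AGS}, we include the routine verification of the atlas in Appendix~\ref{app:charts}. Appendix~\ref{app:fin} is not needed for Theorems~A--C; it recovers the remaining assertions of \cite[Theorem~E]{AGS}. We do not discuss Lie algebroids, or the non-compact sources allowed in \cite{AS,KS}.

\section{Preliminaries}

We use Bastiani calculus on Hausdorff locally convex spaces; see \cite{GN}. Manifolds are Hausdorff and, unless stated otherwise, smooth and without boundary. They may have several model spaces. For a manifold \emph{with rough boundary}, the chart images are only required to be locally convex subsets with dense interior. We write $\pi\colon TM\to M$ for the bundle projection, and $T\phi=(\phi\circ\pi,d\phi)$ for a chart $\phi$.

Throughout, $\ell\in\N_0\cup\{\infty\}$ and $K$ is a compact manifold, possibly with rough boundary. Being locally compact, $K$ is finite-dimensional. Bump functions on $\R^d$ therefore provide smooth partitions of unity on $K$.

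\begin{numba}\label{subm}
A smooth map $f\colon M\to N$ is \emph{linear in the charts} $\phi\colon U\to V\subseteq E$ and $\psi\colon U'\to V'\subseteq F$ if $f(U)\subseteq U'$ and
\[
\psi\circ f|_U=A\circ\phi
\]
for a continuous linear map $A\colon E\to F$. It is a \emph{submersion} if such charts exist around each point of $M$, with $A$ admitting a continuous linear right inverse. With left inverses or two-sided inverses instead, we obtain \emph{immersions} and \emph{local diffeomorphisms}.

The fibre product of a submersion $f\colon M\to N$ and a smooth map $e\colon Y\to N$ is a split submanifold of $M\times Y$. Indeed, in suitable charts $f$ is a projection $(w,z)\mapsto z$, and then $(w,z,y)\mapsto(w,z-e(y),y)$ is a submanifold chart.

A \emph{Lie groupoid} is a groupoid $G\toto M$ in which $G$ and $M$ are manifolds, the source $\alpha$ and the target $\beta$ are submersions, and the unit map $\mathbf 1$, the inversion $\iota$ and the multiplication $\mu$ are smooth. Here $\mu$ is defined on the fibre product $G^{(2)}$ of $\alpha$ and $\beta$.
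\end{numba}

\begin{numba}[Difference quotients]\label{dq}
If $V\subseteq E$ is open, then so is
\[
V^{[1]}:=\{(a,b,t)\in V\times E\times\R\colon a+tb\in V\}.
\]
For a $C^r$-map $g\colon V\to F$ with $1\le r\le\infty$, define $g^{[1]}\colon V^{[1]}\to F$ by
\[
g^{[1]}(a,b,t):=\frac{g(a+tb)-g(a)}{t}\quad(t\ne0),\qquad g^{[1]}(a,b,0):=dg(a,b).
\]
Then $g^{[1]}$ is $C^{r-1}$ \cite[Proposition~7.4]{BGN}. This is Hadamard's lemma: near $t=0$, the map equals $\int_0^1dg(a+stb,b)\,ds$.
\end{numba}

\begin{numba}\label{topo}
For manifolds $W$ and $M$ (possibly with rough boundary), $C^\ell(W,M)$ carries the \emph{compact-open $C^\ell$-topology}. It is initial for the maps $\gamma\mapsto T^j\gamma\in C(T^jW,T^jM)$, $j\le\ell$, with the compact-open topology on the right. It inherits the following properties from the compact-open topology.
\begin{itemize}
\item[(a)] $C^\ell(W,M\times N)\cong C^\ell(W,M)\times C^\ell(W,N)$.
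\item[(b)] Composition on the left with a $C^\ell$-map is continuous.
\item[(c)] For open $O\subseteq M$, the space $C^\ell(W,O)$ is a topological subspace of $C^\ell(W,M)$. It is open if $W$ is compact.
\item[(d)] The topology is initial for the restrictions to the members of any open cover of $W$.
\end{itemize}
If $M$ is a locally convex space, this is the usual locally convex topology on $C^\ell(W,M)$.
\end{numba}

\begin{numba}\label{explaw}
A map on a product is $C^{k,\ell}$ if, in charts, its iterated directional derivatives of order at most $k$ in the first and at most $\ell$ in the second variable exist on the interior and extend continuously. For a map $u$ into a space of functions, put $u^\wedge(y,x):=u(y)(x)$. We use two results from \cite{AaS}.

\emph{Chain Rule} \cite[Lemma~3.18]{AaS}. If $u$ is $C^{k,\ell}$ and $g$ is $C^{k+\ell}$, then $g\circ u$ is $C^{k,\ell}$.

\emph{Exponential Law} \cite[Theorem~A]{AaS}. Let $Z$ and $W$ be locally convex subsets with dense interior of locally convex spaces, with $W$ locally compact, and let $E$ be a locally convex space. Then $u\colon Z\to C^\ell(W,E)$ is $C^k$ if and only if $u^\wedge$ is $C^{k,\ell}$.
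\end{numba}

\unsub{Charts for manifolds of mappings}

\begin{numba}\label{canon}
Following \cite{AGS}, we call a smooth manifold structure on the topological space $C^\ell(K,M)$ \emph{canonical} if
\[
u\colon Z\to C^\ell(K,M)\text{ is }C^k\quad\Longleftrightarrow\quad u^\wedge\colon Z\times K\to M\text{ is }C^{k,\ell}
\]
for all $k\in\N_0\cup\{\infty\}$ and all $C^k$-manifolds $Z$, possibly with rough boundary. Taking $u=\id$ shows that the evaluation map $\ev$ is then $C^{\infty,\ell}$. Since $(f_*)^\wedge=f\circ\ev$, the pushforward of a $C^{k+\ell}$-map $f$ is $C^k$ for canonical structures. The case $f=\id_M$ shows that a canonical structure is unique. Products of canonical structures are canonical, as both conditions can be checked componentwise.
\end{numba}

For $\gamma\in C^\ell(K,M)$, consider the vector space
\[
\Gamma_\gamma:=\{\tau\in C^\ell(K,TM)\colon\pi\circ\tau=\gamma\}
\]
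with the topology induced by $C^\ell(K,TM)$.

\begin{la}\label{sections}
$\Gamma_\gamma$ is a locally convex space. For $Z$ as in \ref{canon}, a map $u\colon Z\to\Gamma_\gamma$ is $C^k$ if and only if $u^\wedge\colon Z\times K\to TM$ is $C^{k,\ell}$.
\end{la}

\begin{defn}\label{locadd}
Let $\gamma\colon K\to M$ be continuous. A \emph{local addition along $\gamma$} is a smooth map $\Sigma\colon O\to M$ on an open set $O\subseteq K\times TM$ such that
\begin{itemize}
\item[(a)] $(x,0_{\gamma(x)})\in O$ and $\Sigma(x,0_{\gamma(x)})=\gamma(x)$ for all $x\in K$;
\item[(b)] $\theta(x,v):=(x,\pi(v),\Sigma(x,v))$ defines a diffeomorphism from $O$ onto an open set $\wt O\subseteq K\times M\times M$.
\end{itemize}
If $\gamma$ is $C^\ell$, we put
\begin{align*}
P&:=\{\tau\in\Gamma_\gamma\colon (x,\tau(x))\in O\text{ for all }x\in K\},\\
\wt P&:=\{\eta\in C^\ell(K,M)\colon (x,\gamma(x),\eta(x))\in\wt O\text{ for all }x\in K\},
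\end{align*}
and define $\Sigma_\star\colon P\to\wt P$ by $\Sigma_\star(\tau):=\Sigma\circ(\id_K,\tau)$.
\end{defn}

An ordinary local addition on $M$ is a local addition along every $\gamma$ which does not depend on $x$. In that case, $\Sigma_\star^{-1}$ is the usual chart around $\gamma$. The extra variable does not affect the usual construction:

\begin{prop}\label{atlas}
Suppose that there is a local addition along each $\gamma\in C^\ell(K,M)$. Then the maps $\Sigma_\star^{-1}$, for all $\gamma$ and all local additions $\Sigma$ along $\gamma$, form an atlas for a canonical manifold structure on $C^\ell(K,M)$.
\end{prop}

Lemma~\ref{sections} and Proposition~\ref{atlas} are proved in Appendix~\ref{app:charts}.

\section{Linearising maps between manifolds of mappings}\label{sec:lin}

In this section we construct local additions along any given map and deduce Theorems~C and~B.

\unsub{Local additions from charts}

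\begin{numba}[The tangent groupoid]\label{tg}
For a manifold $M$, let
\[
\TT M:=(TM\times\{0\})\ \cup\ (M\times M\times(\R\setminus\{0\})).
\]
We call the last component of a point its \emph{time}. The \emph{base point} of $(v,0)$ is $\pi(v)$, and that of $(p,q,t)$ is $p$. Each chart $\phi\colon U\to V\subseteq E$ of $M$ gives a bijection $\TT\phi\colon\TT U\to V^{[1]}$,
\[
(v,0)\mapsto\big(\phi(\pi(v)),d\phi(v),0\big),\qquad
(p,q,t)\mapsto\Big(\phi(p),\frac{\phi(q)-\phi(p)}{t},t\Big).
\]
A change of charts $g$ of $M$ induces the change of charts
\begin{equation}\label{change}
(a,b,t)\mapsto\big(g(a),g^{[1]}(a,b,t),t\big),
\end{equation}
which has open domain and is smooth by \ref{dq}. For $t\neq0$, the maps $\TT\phi$ are compatible with the charts of $M\times M\times(\R\setminus\{0\})$. Together, these charts make $\TT M$ a manifold. It is Hausdorff because the map to $M\times M\times\R$ given by $(v,0)\mapsto(\pi(v),\pi(v),0)$ and $(p,q,t)\mapsto(p,q,t)$ is continuous, and two points with the same image lie in a common chart.

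The points of time $0$ and of time $1$ form submanifolds, which we identify with $TM$ and $M\times M$. A smooth map $f\colon M\to N$ induces $\TT f\colon\TT M\to\TT N$, given by $(v,0)\mapsto(Tf(v),0)$ and $(p,q,t)\mapsto(f(p),f(q),t)$.
\end{numba}

A \emph{chart system} along a continuous map $\gamma\colon K\to M$ is a finite family $(\phi_i,h_i)_{i=1}^n$ of charts $\phi_i\colon U_i\to V_i$ of $M$ and smooth functions $h_i\colon K\to\R$ such that
\[
h_1+\dots+h_n=1\qquad\text{and}\qquad\gamma(\supp h_i)\subseteq U_i .
\]
Any family of charts covering $\gamma(K)$ yields one: pass to a finite subcover and choose a partition of unity subordinate to the sets $\gamma^{-1}(U_i)$.

\begin{la}[Gluing Lemma]\label{glue}
Every chart system $(\phi_i,h_i)$ along $\gamma$ determines a local addition $\Sigma\colon O\to M$ along $\gamma$, with the following property.

Let $f\colon M\to N$ be smooth, and let $(\psi_i,h_i)$ be a chart system along $f\circ\gamma$ with the same functions $h_i$ and with local addition $\Sigma'\colon O'\to N$. If $f$ is linear in the charts $\phi_i,\psi_i$ for each $i$, then all $(x,v)\in O$ satisfy
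\begin{equation}\label{natural}
(x,Tf(v))\in O'\qquad\text{and}\qquad f(\Sigma(x,v))=\Sigma'(x,Tf(v)).
\end{equation}
\end{la}

\begin{proof}
We move from time $0$ to time $1$ in $n$ steps, advancing by $h_i(x)$ in the chart $\TT\phi_i$. On the union of the two open subsets
\[
(K\setminus\supp h_i)\times\TT M\quad\text{and}\quad
\{(x,\xi)\in K\times\TT U_i\colon\TT\phi_i(\xi)+(0,0,h_i(x))\in V_i^{[1]}\}
\]
of $K\times\TT M$, define a map $\Theta_i$ as follows. On the first set it is the identity, and on the second
\[
\Theta_i(x,\xi):=\Big(x,\ (\TT\phi_i)^{-1}\big(\TT\phi_i(\xi)+(0,0,h_i(x))\big)\Big).
\]
The two rules agree on the overlap, where $h_i(x)=0$. So $\Theta_i$ is smooth. The same construction with $-h_i$ in place of $h_i$ gives its inverse. Hence $\Theta_i$ is a diffeomorphism between open subsets of $K\times\TT M$, and so is
\[
\Theta:=\Theta_n\circ\dots\circ\Theta_1
\]
on its maximal domain. The map $\Theta$ preserves $x$ and the base point, and it increases time by $\sum_ih_i(x)=1$. Its restriction to time $0$ is therefore a diffeomorphism
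\[
\theta\colon K\times TM\supseteq O\to\wt O\subseteq K\times M\times M
\]
between open sets, of the form $\theta(x,v)=(x,\pi(v),\Sigma(x,v))$. This is \ref{locadd}\,(b).

To check \ref{locadd}\,(a), fix $x\in K$ and put $p:=\gamma(x)$. Let $\delta_0:=(0_p,0)$, and $\delta_t:=(p,p,t)$ for $t\ne0$. If $x\in\supp h_i$, then $p\in U_i$ and $\TT\phi_i(\delta_t)=(\phi_i(p),0,t)$ for all $t\in\R$. Thus $\Theta_i(x,\delta_t)$ is defined and equals $(x,\delta_{t+h_i(x)})$. For $x\notin\supp h_i$, the same holds trivially. Hence $\Theta(x,\delta_0)=(x,\delta_1)$, as required.

Finally, let $\psi_i\circ f|_{U_i}=A_i\circ\phi_i$ with $A_i$ continuous linear. In the charts $\TT\phi_i$ and $\TT\psi_i$, the map $\TT f$ is
\[
(a,b,t)\mapsto(A_ia,A_ib,t),
\]
which commutes with translations in $t$. So $\id_K\times\TT f$ maps each of the two sets defining $\Theta_i$ into the corresponding set for the map $\Theta_i'$ built from $(\psi_i,h_i)$, and
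\[
(\id_K\times\TT f)\circ\Theta_i=\Theta_i'\circ(\id_K\times\TT f)
\]
on the domain of $\Theta_i$. Composing these identities and restricting to time $0$ gives \eqref{natural}.
\end{proof}

\begin{proof}[Proof of Theorem~C]
By Lemma~\ref{glue}, Proposition~\ref{atlas} applies to every $M$. If $M$ has an ordinary local addition, then the resulting atlas contains the usual charts.
\end{proof}

\unsub{Submersions, immersions and local diffeomorphisms}

\begin{proof}[Proof of Theorem~B]
The map $f_*$ is smooth by \ref{canon}. Fix $\gamma\in C^\ell(K,M)$. By hypothesis, there are chart systems $(\phi_i,h_i)$ along $\gamma$ and $(\psi_i,h_i)$ along $f\circ\gamma$ such that $\psi_i\circ f|_{U_i}=A_i\circ\phi_i$, where $A_i$ has a continuous linear right inverse $B_i$ (respectively, a left or two-sided inverse). Let $\Sigma$ and $\Sigma'$ be the associated local additions. By \eqref{natural},
\[
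f_*\circ\Sigma_\star=\Sigma'_\star\circ\Lambda|_P,\qquad\text{where}\quad
\Lambda\colon\Gamma_\gamma\to\Gamma_{f\circ\gamma},\quad\tau\mapsto Tf\circ\tau .
\]
The map $\Lambda$ is linear, and it is continuous by \ref{topo}\,(b). So $f_*$ is linear in the charts $\Sigma_\star^{-1}$ and $(\Sigma'_\star)^{-1}$.

It remains to invert $\Lambda$ on the appropriate side. For $x\in\gamma^{-1}(U_i)$, the linear map
\[
S_{i,x}\colon T_{f(\gamma(x))}N\to T_{\gamma(x)}M,\qquad
w\mapsto(T\phi_i)^{-1}\big(\phi_i(\gamma(x)),B_i(d\psi_i(w))\big)
\]
is a right (left, two-sided) inverse of $T_{\gamma(x)}f$. For $\sigma\in\Gamma_{f\circ\gamma}$, put
\[
R_i(\sigma)(x):=h_i(x)\,S_{i,x}(\sigma(x))\quad\text{if }x\in\gamma^{-1}(U_i),
\]
and $R_i(\sigma)(x):=0_{\gamma(x)}$ if $x\notin\supp h_i$. By Lemma~\ref{sections}, $(\sigma,x)\mapsto\sigma(x)$ is $C^{0,\ell}$. By the Chain Rule, so is $R_i^\wedge$. Using Lemma~\ref{sections} again, we see that $R_i\colon\Gamma_{f\circ\gamma}\to\Gamma_\gamma$ is a continuous linear map. Since $\sum_ih_i=1$, the sum $R_1+\dots+R_n$ is a right (left, two-sided) inverse of $\Lambda$.
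\end{proof}

\section{Current groupoids}\label{sec:gpd}

Let $\cG=(G\toto M)$ be a Lie groupoid. We give $C^\ell(K,G)$ and $C^\ell(K,M)$ the manifold structures of Theorem~C.

\begin{proof}[Proof of Theorem~A]
The groupoid axioms hold pointwise. The unit map $\mathbf 1_*$ and the inversion $\iota_*$ are smooth by \ref{canon}. The source $\alpha_*$ and the target $\beta_*$ are submersions by Theorem~B. By \ref{subm}, the set $Z$ of composable pairs is therefore a submanifold of $C^\ell(K,G)\times C^\ell(K,G)$.

The two projections $Z\to C^\ell(K,G)$ are smooth, so the map
\[
Z\times K\to G\times G,\qquad((\gamma,\eta),x)\mapsto(\gamma(x),\eta(x))
\]
is $C^{\infty,\ell}$. It takes values in $G^{(2)}$. As $G^{(2)}$ is a split submanifold, $\mu$ extends locally to smooth maps on open subsets of $G\times G$. By the Chain Rule, $((\gamma,\eta),x)\mapsto\mu(\gamma(x),\eta(x))$ is $C^{\infty,\ell}$. By \ref{canon}, this means that the multiplication $Z\to C^\ell(K,G)$ is smooth.
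\end{proof}

A Lie groupoid is \emph{locally transitive} if $(\alpha,\beta)$ is a submersion, and \emph{\'etale} if $\alpha$ is a local diffeomorphism. Applying Theorem~B to these two maps, and identifying $C^\ell(K,M\times M)$ with $C^\ell(K,M)\times C^\ell(K,M)$ by \ref{canon}, we obtain:

\begin{cor}
If $\cG$ is locally transitive or \'etale, then so is $C^\ell(K,\cG)$.\qed
\end{cor}

\appendix
\section{The atlas of \texorpdfstring{$C^\ell(K,M)$}{the manifold of mappings}}\label{app:charts}

The two proofs below are the standard ones (cf.\ \cite{Mic} and \cite[Appendix~A]{AGS}), with the variable $x\in K$ carried along.

\begin{proof}[Proof of Lemma~\ref{sections}]
Cover $K$ by finitely many chart domains $W_j$ such that $\gamma(W_j)$ lies in the domain of a chart $\phi_j$ of $M$, with model space $E_j$. For $\tau\in\Gamma_\gamma$ we have
\[
T\phi_j\circ\tau|_{W_j}=(\phi_j\circ\gamma|_{W_j},\tau_j),\qquad\tau_j:=d\phi_j\circ\tau|_{W_j},
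\]
and the first component does not depend on $\tau$. By \ref{topo}, the linear map $\tau\mapsto(\tau_j)_j$ is thus a topological embedding of $\Gamma_\gamma$ into $\prod_jC^\ell(W_j,E_j)$. Its image is closed, being defined by the conditions
\[
(T\phi_i)^{-1}\big(\phi_i(\gamma(x)),\tau_i(x)\big)=(T\phi_j)^{-1}\big(\phi_j(\gamma(x)),\tau_j(x)\big),\qquad x\in W_i\cap W_j.
\]
Hence $\Gamma_\gamma$ is a locally convex space, and $u$ is $C^k$ if and only if each map $y\mapsto u(y)_j$ is $C^k$. As $W_j$ is locally compact, the Exponential Law shows that this holds if and only if each $d\phi_j\circ u^\wedge|_{Z\times W_j}$ is $C^{k,\ell}$. Since $\gamma$ is $C^\ell$, this means that $u^\wedge$ is $C^{k,\ell}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{atlas}]
By \ref{topo}, the sets $P$ and $\wt P$ are open, and $\Sigma_\star$ is a homeomorphism with inverse $\eta\mapsto\pr_2\circ\,\theta^{-1}\circ(\id_K,\gamma,\eta)$. The sets $\wt P$ cover the Hausdorff space $C^\ell(K,M)$, since $\Sigma_\star(0)=\gamma$.

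For a map $u\colon Z\to\wt P$, we have
\[
\theta\big(x,(\Sigma_\star^{-1}\circ u)^\wedge(y,x)\big)=\big(x,\gamma(x),u^\wedge(y,x)\big).
\]
As $\theta$ is a diffeomorphism, the Chain Rule and Lemma~\ref{sections} give
\begin{equation}\label{test}
\Sigma_\star^{-1}\circ u\text{ is }C^k\quad\Longleftrightarrow\quad u^\wedge\text{ is }C^{k,\ell}.
\end{equation}
The right-hand side does not involve $\Sigma$ or $\gamma$. Taking for $u$ the inverse of a second chart, suitably restricted, we see that all changes of charts are smooth.

To prove that the structure is canonical, let $u\colon Z\to C^\ell(K,M)$. The sets $u^{-1}(\wt P)$ are open if $u$ is continuous. They are also open if $u^\wedge$ is continuous, because $K$ is compact. Applying \eqref{test} on these sets gives both implications in \ref{canon}.
\end{proof}

\section{Finite differentiability and proper maps}\label{app:fin}

Theorem~E of \cite{AGS} also deals with maps $f$ which are not smooth, and with proper maps (those for which preimages of compact sets are compact). We prove these statements here, without the additional hypotheses on $M$ and $N$ made there. A \emph{$C^r$-submersion} or \emph{$C^r$-immersion} is defined as in \ref{subm}, using $C^r$-charts.

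\begin{prop}
Let $k\in\N_0\cup\{\infty\}$, $r:=k+\ell$, and let $f\colon M\to N$ be a $C^r$-map.
\begin{itemize}
\item[\textup{(a)}] If $k\ge1$ and $f$ is a $C^r$-submersion ($C^r$-immersion), then $f_*$ is a $C^k$-submersion ($C^k$-immersion).
\item[\textup{(b)}] If $f$ is a local $C^r$-diffeomorphism, then $f_*$ is a local $C^k$-diffeomorphism.
\item[\textup{(c)}] If $N=N_1\times N_2$, the map $f=(f_1,f_2)$ is proper and $f_1$ is a local $C^r$-diffeomorphism, then $f_*$ is proper.
\end{itemize}
\end{prop}

\begin{proof}
(a) By Theorem~B, we may assume $r<\infty$. We repeat Section~\ref{sec:lin} with $C^r$-charts. By \ref{dq}, the maps $\theta^{\pm1}$ are now $C^{r-1}$, and hence $C^\ell$. So $\Sigma_\star$ is still a bijection between open sets, and $\Lambda$ and the $R_i$ are still continuous linear maps. We only have to show that $\Sigma_\star$ is a $C^k$-diffeomorphism. For this, it suffices to prove \eqref{test} for the given $k$ and for $Z$ open in a locally convex space.

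Call a continuous map $Z\times K\to\TT M$ \emph{admissible} if, near each point, it has the form
\[
(y,x)\mapsto(a(x),b(y,x),t(x))
\]
in some chart $\TT\phi$, where $a$ and $t$ are $C^\ell$ and $b$ is $C^{k,\ell}$. This form is preserved by the changes of charts \eqref{change}. Indeed, $c(y,x):=g^{[1]}(a(x),b(y,x),t(x))$ is $C^{k-1,\ell}$ by the Chain Rule. Whether or not $t(x)=0$, its derivative with respect to $y$ in the direction $w$ is
\[
d_1c(y,x,w)=dg\big(a(x)+t(x)b(y,x),\,d_1b(y,x,w)\big).
\]
This is $C^{k-1,\ell}$ in $((y,w),x)$, again by the Chain Rule. By Schwarz' theorem, $c$ is $C^{k,\ell}$.

Near each point, $\Theta_i^{\pm1}$ either is the identity or adds $\pm h_i(x)$ to $t(x)$ in the chart $\TT\phi_i$. So these maps preserve admissibility. They also preserve the union of the sets $K\times\TT U$, whence this union contains $\wt O$. It follows that, for $u\colon Z\to\wt P$, the two maps
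\[
(y,x)\mapsto\big((\Sigma_\star^{-1}\circ u)^\wedge(y,x),0\big)\qquad\text{and}\qquad
(y,x)\mapsto\big(\gamma(x),u^\wedge(y,x),1\big)
\]
are admissible simultaneously. The first is admissible exactly if $(\Sigma_\star^{-1}\circ u)^\wedge$ is $C^{k,\ell}$, as one sees in a smooth chart. The second is admissible exactly if $u^\wedge$ is $C^{k,\ell}$. With Lemma~\ref{sections}, this proves \eqref{test}.

(b) Given $\gamma$, choose a chart system along $\gamma$ such that $f$ is injective on each $U_i$. The set
\[
\Omega:=\{(x,q)\in K\times M\colon q\in U_i\text{ whenever }x\in\supp h_i\}
\]
is open and contains the graph of $\gamma$. On $\Omega$, the map $\id_K\times f$ is injective, and hence a $C^r$-diffeomorphism onto an open set $\Omega'$. Thus $f_*$ is a bijection from the open set of maps with graph in $\Omega$ onto the open set of maps with graph in $\Omega'$. It is $C^k$ in both directions, by \ref{canon} and the Chain Rule.

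(c) Let $C\subseteq C^\ell(K,N)$ be compact. We show that every universal net $(\gamma_j)$ in $f_*^{-1}(C)$ converges in that set. The net $f\circ\gamma_j$ converges to some $\zeta=(\zeta_1,\zeta_2)\in C$. All $\gamma_j$ take values in the compact set $f^{-1}(\ev(C\times K))$, so they converge pointwise to a map $\gamma$ with $f\circ\gamma=\zeta$.

Fix $x\in K$, and let $s\colon U'\to U$ be a local $C^r$-inverse of $f_1$ between open sets, with $\gamma(x)\in U$. Choose a connected open neighbourhood $W$ of $x$ with $\zeta_1(\overline W)\subseteq U'$. Eventually, $\gamma_j(x)\in U$ and $f_1(\gamma_j(\overline W))\subseteq U'$. Then $\gamma_j|_W$ and $s\circ f_1\circ\gamma_j|_W$ are lifts of the same map through the local homeomorphism $f_1$. They agree at $x$, and hence on the connected set $W$. Therefore $\gamma_j|_W\to s\circ\zeta_1|_W$ in $C^\ell(W,M)$. So $\gamma$ is $C^\ell$, and $\gamma_j\to\gamma$ in $C^\ell(K,M)$ by \ref{topo}\,(d).
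\end{proof}

\end{document}
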